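\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\setlist[itemize]{itemsep=0.5ex,parsep=0pt,label=\checkmark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Bs}{B_{\rm seq}}
\newcommand{\CN}{\mathcal{CN}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\title{Turning cosmic variance into calibrated evidence for the\\ stochastic gravitational wave background in pulsar timing arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernardo and Ng reported that accounting for the cosmic variance raises the significance of the Hellings-Downs (HD) correlation in pulsar timing data. The leading detection statistics developed since then either take their false alarm probability from a noise model, or lose sensitivity by keeping only Fourier phases. We give a closed-form Bayes factor that avoids both costs. It is calibrated for all noise with independent uniform phases, whatever the amplitudes. In the standard Gaussian model with independent frequency bins, we prove that for every finite array its mean log evidence is strictly larger than that of every calibrated phase-only Bayes factor. It is also strictly larger than that of every calibrated Bayes factor that is log-convex in the cross correlations, even one calibrated with the exact noise. For large arrays it attains the best growth rate of any noise-independent test. On a uniform sky with equal pulsars this rate exceeds $3/2$ times that of the standard optimal statistic. A single HD filter attains it for all subluminal tensor backgrounds.
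\end{abstract}

\section{Introduction}
\label{sec:intro}

Gravitational waves (GW) let us study gravity over many decades in frequency. The nanohertz band belongs to pulsar timing arrays (PTA), whose main target is the stochastic GW background (SGWB). Its signature is a correlation between pulsars that follows the Hellings-Downs (HD) curve. Two things make this signature hard to assess. We observe one realization of the background, whose correlation departs from the HD curve by the cosmic variance (CV). We also know the pulsar noise only imperfectly. The following steps lead to the present work:
\begin{itemize}
\item 1983--The mean correlation was derived \cite{HD};
\item 2009--The cross correlation `optimal statistic' (OS) was constructed \cite{Anholm};
\item 2014--The HD curve was expanded in multipoles \cite{Gair};
\item 2016--Random phase shifts were proposed to estimate false alarm rates \cite{Taylor};
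\item 2022--The CV was computed \cite{Allen,AllenRomano};
\item 2023--Bernardo and Ng added the CV to the error bars, and reported that the HD Bayes factor rose from $88$ to $257$ in mock data and from about $5$ to $10$ in NANOGrav data \cite{BN};
\item 2023--Predictions of one pulsar from the others were used to form pseudo Bayes factors \cite{Meyers};
\item 2025--Two cross correlation filters that outperform the OS were found: NPMV, the off-diagonal part of the Neyman-Pearson filter, and the numerically optimized NPCC \cite{vHAR};
\item 2026--Statistics with a noise-independent null distribution were built from the Fourier phases \cite{Grunthal,Ditta}.
\end{itemize}

The rise reported in \cite{BN} does not by itself imply a gain in sensitivity. The likelihood written there is $e^{-\chi^2/2}$ without normalization, so larger error bars raise the evidence for every data set, pure noise included. The later statistics are calibrated, but each has a cost. The null distributions of the OS, NPMV and NPCC depend on the noise model, and \cite{Ditta} finds that noise uncertainty inflates the false alarm rate of the OS by a median factor of $15$. The phase likelihood of \cite{Grunthal} has no known closed form beyond two pulsars, and for weak signals the phases retain only $\pi^2/16$ of the information \cite{Ditta}.

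In this paper we treat the CV by estimating the realization that causes it. We order the pulsars, reconstruct the SGWB from the earlier ones, and score the predicted phase of the next one given its amplitude. Calibrated evidence from symmetry, including sequential products, is an established idea in statistics \cite{LS,GHK,Koning}, and \cite{Ditta} observed that amplitude-dependent weights preserve a phase test's validity. Our contribution is the explicit statistic, the proof that it beats both families above for every finite array, and its sharp large-array law.

Section \ref{sec:corr} sets out the model. Section \ref{sec:hd} states and proves the results for the HD curve. Section \ref{sec:sub} extends them to subluminal GWs, and Section \ref{sec:disc} discusses their limits. All results are analytic.

\section{SGWB correlations}
\label{sec:corr}

We use the frequency domain model of \cite{Grunthal,Ditta}, with $N$ pulsars and finitely many independent frequency bins. The bin index is suppressed. Sums and products over pulsars, and the traces and log determinants below, also run over the bins.

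The Fourier coefficient of pulsar $a$, in direction $\hat n_a$, is $z_a=s_a+\eta_a$. The Earth term $s_a=s(\hat n_a)$ is a circular complex Gaussian field with
\begin{equation}
\av{s_as_b^*}=hK(\zeta_{ab}),\qquad K(\zeta)=\sum_{l\ge2}(2l+1)c_lP_l(\cos\zeta),\qquad K(0)=1 .
\end{equation}
For the HD curve \cite{HD,Gair}, with $y=(1-\cos\zeta)/2$,
\begin{equation}
\label{eq:hd}
c_l^{\rm HD}=\frac{3}{(l-1)l(l+1)(l+2)},\qquad K=1-\frac y2+3y\ln y .
\end{equation}
The $\eta_a\sim\CN(0,\sigma_a^2)$ are independent of each other and of $s$. They include the pulsar terms, so $\sigma_a^2\ge h$. Thus $z$ has a Gaussian density $f$ with covariance $S_{ab}=hK(\zeta_{ab})+\sigma_a^2\delta_{ab}$. Unmarked brackets denote averages under this signal hypothesis. We assume that at least one off-diagonal $S_{ab}$ is nonzero.

The usual null hypothesis $f_0$ has independent $z_a\sim\CN(0,S_{aa})$. We call a statistic $B(z)\ge0$ \emph{calibrated} if $\av{B}_{f_0}\le1$. We call it \emph{robust} if its mean is at most one under every distribution whose phases are independent and uniform given the moduli $|z_a|$. These distributions include $f_0$, every other choice of noise spectra, and non-Gaussian amplitudes. By Markov's inequality, $B\ge1/\alpha$ then has null probability at most $\alpha$. We compare statistics by their mean log evidence $\av{\ln B}$, the standard criterion for such quantities \cite{GHK}, and also by their mean significance $\av{-\ln p}$.

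We need three elementary facts. Let $D(g\|q)=\av{\ln(g/q)}_g$ be the relative entropy. First, Jensen's inequality gives
\begin{equation}
\label{eq:gibbs}
\av{\ln B}_g\le D(g\|q)+\ln\av{B}_q .
\end{equation}
Second, let $\bar g$ be the average of $g$ over a group of phase rotations, and let $q$ be invariant under that group. The invariant function $\ln(\bar g/q)$ has the same mean under $g$ and $\bar g$, so
\begin{equation}
\label{eq:sym}
D(g\|q)=D(g\|\bar g)+D(\bar g\|q).
\end{equation}
From now on a bar denotes the average over all phases. Third, a valid $p$-value gives the calibrated statistic $B=(1-\theta)p^{-\theta}$ for each $0<\theta<1$. If $\av{\ln B}\le L$ for all these $B$, the choice $\theta=L/(1+L)$ gives
\begin{equation}
\label{eq:convert}
\av{-\ln p}\le L+\ln(1+L)+2 .
\end{equation}

\section{Hellings-Downs curve}
\label{sec:hd}

We show in this section that a robust statistic can outperform the cross correlation and phase statistics. Fix any ordering of the pulsars. Given the earlier data $z_{<a}$ in the same bin, $z_a$ has the density $f_a=\CN(m_a,w_a)$, where
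\begin{equation}
m_a=S_{a,<a}S_{<a,<a}^{-1}z_{<a},\qquad w_a=(1-r_a)S_{aa},\qquad r_a=\av{|m_a|^2}/S_{aa},
\end{equation}
and $m_1=0$. Here $m_a$ is the Wiener reconstruction of our realization of $s$ at $\hat n_a$, and $r_a$ is the fraction of the pulsar's power that it predicts. Since $w_a\ge\sigma_a^2$,
\begin{equation}
r_a\le\bar r_a\equiv h/S_{aa}\le1/2 .
\end{equation}
Our statistic is
\begin{equation}
\label{eq:B}
\boxed{\ \Bs=\prod_a\frac{f_a(z_a)}{\bar f_a(z_a)}=\prod_a\frac{\exp\left[2\,{\rm Re}(m_a^*z_a)/w_a\right]}{I_0\left(2|m_az_a|/w_a\right)}\ }
\end{equation}
where $I_0$ is the modified Bessel function. It requires one Cholesky factorization per bin.

\medskip\noindent\textbf{Main result.} \emph{There are functions $j$ and $j_{\rm ph}$, independent of the array and vanishing at $r=0$, with}
\begin{equation}
\label{eq:order}
\max\{r,\,j_{\rm ph}(r)\}<j(r)\le-\ln(1-r)\qquad(0<r<1),
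\end{equation}
\emph{such that the following hold for all $N$, sky positions, spectra and orderings.}
\begin{enumerate}[label=(\roman*)]
\item \emph{$\Bs$ is robust, and $\av{\ln\Bs}=\sum_aj(r_a)$.}
\item \emph{If $B$ is calibrated and $\ln B$ is a finite convex function of the cross correlations $X=(z_az_b^*)_{a\ne b}$, then $\av{\ln B}\le\sum_ar_a$.}
\item \emph{If $B$ is calibrated and depends only on the phases, then $\av{\ln B}\le\sum_aj_{\rm ph}(r_a)$.}
\end{enumerate}
\emph{Hence $\Bs$ has strictly larger mean log evidence than every statistic in (ii) and (iii).}
\medskip

Class (ii) contains $e^T/\av{e^T}_{f_0}$ for each zero-diagonal quadratic form $T$ for which the denominator is finite, as well as mixtures of these. It therefore covers the OS, NPMV and NPCC filters at their best scale. Class (iii) contains the exact phase likelihood ratio of \cite{Grunthal} and all calibrated functions of the fixed-weight statistic of \cite{Ditta}.

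\subsection{HD in a finite array}
\label{sec:finite}

We first prove (i). Condition on all moduli, and average over independent uniform phases in the order $a=N,\dots,1$. At each step, the phase of $z_a$ appears in only one remaining factor of \eqref{eq:B}. That factor averages to one by the definition of $I_0$. So the null mean of $\Bs$ is exactly one. The argument holds for any positive definite $S$ in the filter, including a wrong one or one fitted to the moduli. Averages of $\Bs$ over orderings or over a prior are also robust.

Let $g_x=\CN(\sqrt x,1)$ and define
\begin{equation}
\label{eq:j}
J(x)=D(g_x\|\bar g_x),\qquad j(r)=\int_0^\infty dt\,e^{-t}J\!\left(\frac{rt}{1-r}\right).
\end{equation}
Under the signal hypothesis and given $z_{<a}$, the logarithm of the $a$th factor has mean $J(|m_a|^2/w_a)$. The argument of $J$ is exponentially distributed with mean $r_a/(1-r_a)$. This proves (i). Taking $q=\CN(0,S_{aa})$ in \eqref{eq:sym} also gives $j(r_a)\le\av{D(f_a\|q)}=-\ln(1-r_a)$.

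We next prove $j(r)>r$. By \eqref{eq:sym}, $J(x)$ is at least the relative entropy between $g_x$ and its average over the four quarter turns. Rotate the mean of $g_x$ to $(1+i)\sqrt{x/2}$. The quarter-turn average then symmetrizes the real and imaginary parts independently. For either part $y$, the likelihood ratio is $e^\tau/\cosh\tau$, where $\tau=\sqrt{2x}\,y$ is normal with mean and variance $x$. Therefore
\begin{equation}
J(x)\ge2\av{\tau-\ln\cosh\tau}.
\end{equation}
The right side is the information rate of four-phase signaling. Its average over Rayleigh fading is known in communication theory (see e.g.\ \cite{fading}), and we derive the form we need.

Put $\nu=\sqrt{2/r-1}>1$. After the average over $x$ in \eqref{eq:j},
\[
\av{e^{t\tau}}=\frac{\nu^2-1}{\nu^2-(t+1)^2},
\]
so $\tau$ has the density $(\nu^2-1)e^{\tau-\nu|\tau|}/(2\nu)$. Folding the negative half line onto the positive one gives
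\begin{equation}
\label{eq:F}
j(r)\ge\frac{2(\nu^2-1)}{\nu}\int_0^\infty d\tau\,e^{-\nu\tau}G(\tau)=\frac{2F}{\nu},\qquad F\equiv\int_0^\infty d\tau\,e^{-\nu\tau}\sech\tau ,
\end{equation}
where $G=\tau\sinh\tau-\cosh\tau\ln\cosh\tau$. The equality follows from $G''-G=\sech\tau$ and $G(0)=G'(0)=0$.

Now take the Laplace transform of the identity $\sech''\tau+\sech\tau=2\sech\tau\tanh^2\tau$, and use $\nu^2+1=2/r$. This turns \eqref{eq:F} into
\begin{equation}
\label{eq:gap}
j(r)\ge r\left[1+\frac2\nu\int_0^\infty d\tau\,e^{-\nu\tau}\sech\tau\tanh^2\tau\right]>r .
\end{equation}

For an explicit value, substitute $t=e^{-2\tau}$ in $F$ and expand $1/(1+t)$ about $t=1$. This gives the positive series
\[
F=\sum_{n\ge0}\frac{n!}{(\nu+1)(\nu+3)\cdots(\nu+2n+1)} .
\]
At $r=1/2$, where $\nu=\sqrt3$, five terms give $F>0.3660+0.0773+0.0229+0.0078+0.0029$. Hence $j(1/2)>0.55$.

By \eqref{eq:gibbs}, the largest mean log evidence of any calibrated statistic is $D(f\|f_0)=-\sum_a\ln(1-r_a)$. It is attained by the full likelihood ratio with known noise. Since $-\ln(1-r)\le2r\ln2$ for $r\le1/2$, the statistic $\Bs$ keeps more than $1/(2\ln2)>72\%$ of this value in every array.

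\subsection{HD from cross correlations or phases}
\label{sec:rivals}

We now prove (ii). The idea is that extra pulsar noise cannot lower the mean of a convex function of $X$, while well-chosen noise brings the signal hypothesis close to the null.

Let $z'_a=z_a+e_a$, where the $e_a\sim\CN(0,\epsilon_a)$ are independent of each other and of $z$. Choose the variances recursively:
\begin{equation}
m'_a=\av{z_a\mid z'_{<a}},\qquad\epsilon_a=\av{|m'_a|^2}.
\end{equation}
Given $z'_{<a}$, the variable $z'_a$ has mean $m'_a$ and variance $(S_{aa}-\epsilon_a)+\epsilon_a=S_{aa}$. By the chain rule, the density $f'$ of $z'$ satisfies $D(f'\|f_0)=\sum_a\epsilon_a/S_{aa}$. The tower property gives $m'_a=\av{m_a\mid z'_{<a}}$, so $\epsilon_a\le\av{|m_a|^2}=r_aS_{aa}$.

Because $X$ contains no autocorrelations, $\av{X(z')\mid z}=X(z)$. Convexity and \eqref{eq:gibbs} now give
\begin{equation}
\av{\ln B(z)}\le\av{\ln B(z')}\le D(f'\|f_0)\le\sum_ar_a\equiv R ,
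\end{equation}
which is (ii).

The bound also controls the exact $p$-value of any zero-diagonal quadratic statistic $T$. Under $f_0$, $T$ is a linear combination of independent exponential variables. Convolution and integration preserve log-concavity \cite{Prekopa}, so the tail probability of $T$ is log-concave. Thus $-\ln p$ is convex in $X$, and \eqref{eq:convert} gives
\begin{equation}
\label{eq:quadp}
\av{-\ln p}\le R+\ln(1+R)+2 .
\end{equation}
In comparison, the robust $p$-value $\min(1,1/\Bs)$ has $\av{-\ln p}\ge\sum_aj(r_a)>R$.

For (iii), let $J_{\rm ph}(x)$ be the relative entropy between the phase distribution of $g_x$ and the uniform distribution. Define $j_{\rm ph}$ from $J_{\rm ph}$ as in \eqref{eq:j}. By \eqref{eq:gibbs}, $\av{\ln B}$ is at most the relative entropy between the joint law of the phases $\phi_a$ and the uniform law. The chain rule writes this as a sum over the laws of $\phi_a$ given $\phi_{<a}$. By convexity of $D$, conditioning on $z_{<a}$ instead can only increase each term, and it turns that term into $j_{\rm ph}(r_a)$. This proves (iii).

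Given the modulus $|z|$, the phase under $g_x$ has a density proportional to $e^{2\sqrt x|z|\cos\phi}$. The quantity $J(x)$ is the average relative entropy of these densities from the uniform one, while $J_{\rm ph}(x)$ is the relative entropy of their average. Strict convexity gives $J_{\rm ph}(x)<J(x)$ for $x>0$. This completes the proof of \eqref{eq:order} and of the main result.

The gain over phase-only statistics persists for weak signals. Let $A_{ab}=S_{ab}/\sqrt{S_{aa}S_{bb}}$ for $a\ne b$, and $A_{aa}=0$. By Theorem 2 of \cite{Ditta}, the phase density relative to the uniform one is
\[
1+\frac\pi2\sum_{a<b}A_{ab}\cos(\phi_a-\phi_b)+O(A^2).
\]
Its relative entropy is $(\pi^2/16)\sum_{a<b}A_{ab}^2+O(A^3)$, whereas $\sum_aj(r_a)=\sum_{a<b}A_{ab}^2+O(A^3)$. So for a fixed array and $h\to0$, $\Bs$ has $16/\pi^2\simeq1.62$ times the mean log evidence of the best phase-only statistic.

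\subsection{HD in a large array}
\label{sec:large}

We show next that $\Bs$ does as well, to leading order in $N$, as a robust test that is told the realization $s$ in advance. Let $M_{ab}=hK(\zeta_{ab})/(\sigma_a\sigma_b)$ and $\Delta=\ln\det(1+M)$. For every array,
\begin{equation}
\label{eq:sharp}
\sum_aj(\bar r_a)-\Delta\ \le\ \av{\ln\Bs}\ \le\ \sup_{B\ {\rm robust}}\av{\ln B}\ \le\ \sum_aj(\bar r_a),
\end{equation}
and $\Delta=O(\sqrt N\ln N)$ per bin, uniformly in the positions and noise levels.

Given $s$, the data have the density $f_s=\prod_af_{s,a}$ with $f_{s,a}=\CN(s_a,\sigma_a^2)$. Put $u_a=s_a/\sigma_a$. A robust $B$ has mean at most one under $\bar f_s$, so \eqref{eq:gibbs} gives $\av{\ln B\mid s}\le\sum_aJ(|u_a|^2)$. Averaging over $s$ gives the upper bound. The same argument bounds phase-only statistics by $\sum_aj_{\rm ph}(\bar r_a)$.

For the lower bound, write
\[
\ln\Bs=\sum_a\ln\frac{f_{s,a}}{\bar f_{s,a}}-\ln\frac{f_s}{f}+\sum_a\ln\frac{\bar f_{s,a}}{\bar f_a}.
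\]
Given $s$ and $z_{<a}$, each term of the last sum has mean $D(\bar f_{s,a}\|\bar f_a)\ge0$. Evaluating the Gaussian relative entropy $D(f_s\|f)$, we obtain for every realization
\begin{equation}
\label{eq:real}
\av{\ln\Bs\mid s}\ge\sum_aJ(|u_a|^2)-\Delta-\tr\left[(uu^\dagger-M)(1+M)^{-1}\right].
\end{equation}
Since $\av{uu^\dagger}=M$, this proves \eqref{eq:sharp}.

To estimate $\Delta$ in one bin, split $M=M_{\le L}+M_{>L}$ by multipole. The first part has rank at most $(L+1)^2$ and trace at most $N$. The second has trace at most $N\sum_{l>L}(2l+1)c_l^{\rm HD}=3N/[L(L+2)]$. Concavity of $\ln\det$ gives
\[
\Delta\le\ln\det(1+M_{\le L})+\tr M_{>L}\le(L+1)^2\ln(1+N)+3N/L^2 .
\]
The choice $L\simeq N^{1/4}$ gives the stated estimate.

\paragraph{Error bars with cosmic variance.}
Consider the two prescriptions of \cite{BN}, taken as Bayes factors against zero correlation. Randomizing the curve gives a mixture of exponentials of linear functions of $X$. Enlarging the error bars gives a mixture of exponentials of convex quadratics. Both are log-convex, but their null means need not be finite, so we assess them by their $p$-values. We show that the exact $p$-value under $f_0$ of \emph{any} finite convex function of $X$ obeys
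\begin{equation}
\label{eq:convex}
\av{-\ln p}\le\left(\sqrt{\bar R}+3\right)^2,\qquad\bar R=\sum_a\bar r_a .
\end{equation}

Let $z'=z+e$, now with $e_a\sim\CN(0,h)$. At fixed $z$, a supporting hyperplane bounds the change in the statistic from below by a zero-mean polynomial $Y$ in $e$ of degree at most two. Such Gaussian polynomials satisfy $\av{Y^4}\le81\av{Y^2}^2$ \cite{Janson}. H\"older's inequality gives $\av{Y^2}^3\le\av{|Y|}^2\av{Y^4}$, and the zero mean gives $\av{|Y|}^2\le4\av{Y^2}\Pr(Y\ge0)$. Hence $p(z')\le p(z)$ with probability at least $1/324$.

Given $s$, the law of $z'$ is $f_0$ shifted by $s$. Its likelihood ratio to $f_0$ has $q$th moment $e^{q(q-1)U}$ under $f_0$, where $U=\sum_a|s_a|^2/S_{aa}$. For $t>U$, H\"older's inequality with $q=\sqrt{t/U}$ yields
\[
\Pr\left(p(z)\le e^{-t}\mid s\right)\le324\Pr\left(p(z')\le e^{-t}\mid s\right)\le324\,e^{-(\sqrt t-\sqrt U)^2}.
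\]
The positive part of $\sqrt{-\ln p}-\sqrt U$ therefore has mean square at most $1+\ln324<9$. Minkowski's inequality and $\av U=\bar R$ prove \eqref{eq:convex}.

\paragraph{The optimal statistic.}
The OS, whose filter is the mean curve, falls further short. It is $T=\tilde z^\dagger A\tilde z$ with $\tilde z_a=z_a/\sqrt{S_{aa}}$. Put $\varrho^2=\tr A^2$, and let $\lambda$ be the largest of the eigenvalues $\lambda_i$ of $A$. Under $f_0$, $T=\sum_i\lambda_i(E_i-1)$ with independent unit exponentials $E_i$. By Chebyshev's inequality, the terms other than the leading one sum to at least $-2\varrho$ with probability at least $3/4$. Thus
\[
p\ge\tfrac34\exp\left[-1-(T_++2\varrho)/\lambda\right],\qquad T_+=\max(T,0).
\]
Under the signal, $\av T=\varrho^2$. Since $A+{\rm diag}(\bar r_a)$ is positive semidefinite, $T_+\le T+\sum_a\bar r_a|\tilde z_a|^2$. Therefore
\begin{equation}
\label{eq:os}
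\av{-\ln p_{\rm OS}}\le2+(\varrho^2+2\varrho+\bar R)/\lambda .
\end{equation}

Take one bin, a common value $\bar r_a=\bar r$, and positions that become uniformly distributed. From \eqref{eq:hd}, $\int_0^1K^2dy=1/12$, so $\varrho^2=\bar r^2N^2/12+o(N^2)$. A quadrupolar trial vector and $c_2^{\rm HD}=1/8$ give $\lambda\ge\bar rN/8+o(N)$. The right side of \eqref{eq:os} is then at most $\frac23\bar rN+o(N)$.

Table \ref{tab} collects the rates, using \eqref{eq:convert} to pass from evidence to significance. Its phase-only entry uses the expansion $1+\sqrt{\pi x}\cos\phi+O(x)$ of the phase density of $g_x$ relative to the uniform one. This gives $J_{\rm ph}(x)=\pi x/4+o(x)$. Since $J_{\rm ph}(x)\le J(x)\le x$, dominated convergence gives $j_{\rm ph}(r)/r\to\pi/4$.

\begin{table}[h!]
\centering
\caption{Mean significance per pulsar, $\av{-\ln p}/N$ as $N\to\infty$, for one bin of a uniform array of equal pulsars. The value $\bar r=1/2$ describes a bin dominated by the SGWB.}
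\label{tab}
\medskip
\begin{tabular}{|l|c|c|c|c|}\hline
statistic & robust & rate & rate$/\bar r$, $\bar r\to0$ & $\bar r=1/2$\\ \hline\hline
OS \cite{Anholm} & no & $\le2\bar r/3$ & $\le2/3$ & $\le1/3$\\ \hline
HD with CV \cite{BN} & no & $\le\bar r$ & $\le1$ & $\le1/2$\\ \hline
NPMV, NPCC \cite{vHAR} & no & $\le\bar r$ & $\le1$ & $\le1/2$\\ \hline
phases only \cite{Grunthal,Ditta} & yes & $\le j_{\rm ph}(\bar r)$ & $\le\pi/4$ & $<j(1/2)$\\ \hline
$\Bs$ (this work) & yes & $j(\bar r)$ & $1$ & $>0.55$\\ \hline
full likelihood, known noise & no & $-\ln(1-\bar r)$ & $1$ & $\ln2$\\ \hline
\end{tabular}
\end{table}

The rate of $\Bs$ exceeds $3/2$ times that of the OS at every signal strength. In an SGWB-dominated bin it exceeds $1.65$ times that of the OS, and $1.1$ times that of every convex cross correlation statistic.

\section{Subluminal GW correlations}
\label{sec:sub}

The proof of the main result did not use the form of $K$, so it holds for any GW speed $v$ when the filter is matched to that speed. We now show that a large array does not need this matching. Let the data come from tensor GWs with $0<v\le1$, and build $\Bs$ from the HD curve with the same $h$ and $\sigma_a$. Then
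\begin{equation}
\label{eq:universal}
\av{\ln\Bs}_v\ge\sum_aj(\bar r_a)-\tfrac52\Delta ,
\end{equation}
with $\Delta$ still evaluated for HD. The upper bound in \eqref{eq:sharp} holds for every $K$. Knowing $v$ can therefore improve a robust statistic by at most $O(\sqrt N\ln N)$ per bin.

We use the distant-pulsar limit of the correlations in \cite{BN,Qin}. A plane wave along the polar axis has an Earth term proportional to $(1-\mu^2)e^{\pm2i\varphi}/(1+v\mu)$, where $\mu$ is the cosine of the polar angle. Projecting onto $Y_{l,\pm2}$ and averaging over wave directions gives
\begin{equation}
c_l(v)=\frac{c_l^{\rm HD}\,b_l(v)^2}{\sum_{l'}(2l'+1)c_{l'}^{\rm HD}\,b_{l'}(v)^2},\qquad b_l(v)=\int_{-1}^1d\mu\,\frac{(1-\mu^2)^2P_l''(\mu)}{1+v\mu}.
\end{equation}

By Rodrigues' formula, $(1-\mu^2)^2P_l''$ is a positive multiple of $(-d/d\mu)^{l-2}(1-\mu^2)^l$. Integration by parts shows that its $n$th moment is nonnegative, and vanishes unless $n-l$ is even. So $(-1)^lb_l(v)$ is a power series in $v$ with nonnegative coefficients.

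At $v=1$ the integrand is $(1-\mu)^2(1+\mu)P_l''$, and two integrations by parts give $b_l(1)=4(-1)^l$. Also $b_2(0)=16/5$. Hence $|b_l(v)|\le4$ and $b_2(v)\ge16/5$. Keeping only $l'=2$ in the denominator,
\begin{equation}
c_l(v)\le\frac{16\,c_l^{\rm HD}}{(5/8)(16/5)^2}=\frac52\,c_l^{\rm HD}.
\end{equation}

Each multipole contributes a positive semidefinite matrix, so $\av{uu^\dagger}_v\le\frac52M$. The trace in \eqref{eq:real} then has mean at most $\frac32\tr[M(1+M)^{-1}]\le\frac32\Delta$. This proves \eqref{eq:universal}.

\section{Discussion}
\label{sec:disc}

The suggestion of \cite{BN}, that a search should use more than the mean correlation, has an exact and calibrated form. Reconstructing the realization gives a closed-form Bayes factor whose false alarm guarantee needs no model of the noise spectra. For every finite array its mean log evidence exceeds that of all calibrated phase-only and log-convex cross correlation statistics. For large arrays no robust statistic has a better rate.

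The exact finite-array optimum among robust statistics follows from the general theory of \cite{LS,Koning}. By \eqref{eq:gibbs} it is $f/\bar f$. The diagonal of $S^{-1}$ cancels in this ratio, which leaves $e^T$ divided by its average over all phase shifts, with $T=-\sum_{a\ne b}z_a^*(S^{-1})_{ab}z_b$. This $T$ is the NPMV statistic, so NPMV becomes optimal once it is normalized at the observed amplitudes. That normalization is an $N$-dimensional integral in each bin. Equation \eqref{eq:sharp} shows that $\Bs$ avoids it at a cost of at most $\Delta$.

Our results have four limits. First, they compare ensemble means, and do not order the detection probabilities at every threshold. At finite $N$, the comparison of $p$-values carries the logarithmic allowance in \eqref{eq:quadp}. Second, the guaranteed margin \eqref{eq:gap} over cross correlation statistics is only about $r_a^3$ per pulsar and bin when $r_a$ is small. There the practical gain over NPMV is robustness at no loss of mean evidence. Third, the sensitivity statements assume the true $h$ and $\sigma_a$ in the filter, as is also allowed to every competitor, although the false alarm guarantee does not. Fourth, as in \cite{Grunthal,Ditta}, the null hypothesis requires independent uniform phases. Irregular sampling and timing model fits make this approximate, and clock or ephemeris errors violate it. We have not analyzed timing data, and measuring these effects on $\Bs$ is the next step.

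\begin{thebibliography}{99}
\bibitem{HD} R.~W.~Hellings and G.~S.~Downs, \emph{Upper limits on the isotropic gravitational radiation background from pulsar timing analysis}, Astrophys.\ J.\ Lett.\ \textbf{265} (1983) L39.
\bibitem{Anholm} M.~Anholm et al., \emph{Optimal strategies for gravitational wave stochastic background searches in pulsar timing data}, Phys.\ Rev.\ D \textbf{79} (2009) 084030, arXiv:0809.0701.
\bibitem{Gair} J.~Gair, J.~D.~Romano, S.~Taylor and C.~M.~F.~Mingarelli, \emph{Mapping gravitational-wave backgrounds using methods from CMB analysis: Application to pulsar timing arrays}, Phys.\ Rev.\ D \textbf{90} (2014) 082001.
\bibitem{Taylor} S.~R.~Taylor et al., \emph{All correlations must die: Assessing the significance of a stochastic gravitational-wave background in pulsar-timing arrays}, arXiv:1606.09180.
\bibitem{Allen} B.~Allen, \emph{Variance of the Hellings-Downs correlation}, arXiv:2205.05637.
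\bibitem{AllenRomano} B.~Allen and J.~D.~Romano, \emph{Hellings and Downs correlation of an arbitrary set of pulsars}, arXiv:2208.07230.
\bibitem{BN} R.~C.~Bernardo and K.-W.~Ng, \emph{Hunting the stochastic gravitational wave background in pulsar timing array cross correlations through theoretical uncertainty}, arXiv:2304.07040.
\bibitem{Meyers} P.~M.~Meyers, K.~Chatziioannou, M.~Vallisneri and A.~J.~K.~Chua, \emph{Posterior predictive checking for gravitational-wave detection with pulsar timing arrays: II. Posterior predictive distributions and pseudo Bayes factors}, arXiv:2306.05559.
\bibitem{vHAR} R.~van Haasteren, B.~Allen and J.~D.~Romano, \emph{Optimal robust detection statistics for pulsar timing arrays}, arXiv:2509.06489.
\bibitem{Grunthal} K.~Grunthal, E.~Thrane, R.~van Haasteren, D.~J.~Champion and M.~Kramer, \emph{Not just a phase: detecting nanohertz gravitational waves from phase alone}, arXiv:2610.06178.
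\bibitem{Ditta} A.~Ditta et al., \emph{A phase-coherence statistic with a distribution-free null for pulsar timing arrays and its application to the NANOGrav 15-year data}, arXiv:2612.20464.
\bibitem{LS} E.~L.~Lehmann and C.~Stein, \emph{On the theory of some non-parametric hypotheses}, Ann.\ Math.\ Statist.\ \textbf{20} (1949) 28.
\bibitem{GHK} P.~Gr\"unwald, R.~de Heide and W.~Koolen, \emph{Safe testing}, J.\ R.\ Stat.\ Soc.\ B \textbf{86} (2024) 1091.
\bibitem{Koning} N.~W.~Koning, \emph{Measuring evidence against exchangeability and group invariance with e-values}, arXiv:2310.01153.
\bibitem{fading} \emph{Ergodic H-S/MRC mutual information}, arXiv:1904.12239.
\bibitem{Prekopa} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci.\ Math.\ (Szeged) \textbf{34} (1973) 335.
\bibitem{Janson} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press (1997), Chapter 5.
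\bibitem{Qin} W.~Qin, K.~K.~Boddy and M.~Kamionkowski, \emph{Subluminal stochastic gravitational waves in pulsar-timing arrays and astrometry}, Phys.\ Rev.\ D \textbf{103} (2021) 024045.
\end{thebibliography}

\end{document}
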